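\documentclass[final]{aipproc}
\layoutstyle{6x9}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\fn}{\mathfrak n}

\begin{document}

\title{SUSY Flat Directions -- to resonate or not?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\classification{\texttt{12.60.Jv, 98.80.Cq}}
\keywords{Flat directions, preheating, supersymmetry}
{address={}}

\begin{abstract}
The usual test for resonant decay of SUSY flat directions (FDs) is whether the mass eigenstates rotate. This is not sufficient, and growth has been established numerically, model by model. We prove a sufficient condition for any gauge group and any smooth lifting potential, for linear fluctuations at large VEV in flat space. If one explicit quadratic form is nonzero, almost every bounded motion that stays away from points with extra light states is exponentially unstable. For MSSM FDs with at most one VEV per multiplet this gives a complete answer: one modulus never resonates, and two or more almost always do. This includes $LLE+UDD$, which has been regarded as stable but resonates through the Yukawa couplings.
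\end{abstract}

\maketitle

\subsection{The MSSM and its flat directions}

The scalar potential of a supersymmetric gauge theory is a sum of squared D-terms and F-terms. In the MSSM the latter come from
\begin{equation}\label{W}
W=H_u\cdot Q\,y_uU-H_d\cdot(Q\,y_dD+L\,y_eE),
\end{equation}
together with a weak scale $\mu$-term. The Yukawa matrices $y_u,y_d,y_e$ are invertible. All the D-terms and all the F-terms of (\ref{W}) vanish along many directions \cite{GKM}, and these FDs can get large vacuum expectation values (VEVs) during inflation \cite{DRT}. Afterwards the VEVs move in a shallow potential with soft masses of order $m$. While they last they keep gauge bosons heavy and delay thermalisation, so we need to know whether their motion is stable.

\subsection{Earlier work}

Olive and Peloso \cite{OP} observed that moving VEVs rotate the mass eigenstates of the fluctuations, and that this can produce particles. The rotation is measured by the matrix $J$ of \cite{NPS}. It was computed in the unitary gauge for toy models in \cite{BMRW}, and for the MSSM by Basb\o ll \cite{B08,B09}. He found $J=0$ for $LLE$, $UDD$ and $LLE+UDD$, and $J\ne0$ for $QQQLLLE$ and for $LLE+QLD$ with a common $L$. In \cite{B09} he asked whether the equations of motion really drive the phase differences on which $J$ depends.

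The strongest results we know are those of \cite{GOPS,G09}. The first finds growth numerically for two independent FDs of $U(1)$ or $SU(2)$, and the second reduces $UDD+QLD$ to that model. Both stress that nonadiabatic rotation is necessary but not sufficient. Overlapping FDs, whose motion is curved and possibly chaotic \cite{EJM}, were left open in \cite{G09}. On the other side, \cite{AM} argued that a modest hierarchy between two VEVs removes the resonance. The stability of $LLE+UDD$ is common ground in \cite{B08,B09,GOPS,G09,AM}.

Here we prove that growth occurs (Theorem 1), without assuming that the motion is periodic or solvable. We then classify the MSSM configurations of the kind studied in these papers, with the F-terms included (Theorem 2).

\subsection{Evolution of the VEVs}

Let the scalars $\Phi$ carry a unitary representation of any compact gauge group, with Hermitian generators $T_a$. Let $W$ be an invariant homogeneous cubic, possibly zero, and let $V$ be a smooth invariant lifting potential. With auxiliary fields $d^a$ and $F^i$,
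\begin{equation}\label{L}
\begin{split}
\mathcal L={}&|D_\mu\Phi|^2-V-d^a\Phi^\dagger T_a\Phi+(F^i\partial_iW+\text{c.c.})\\
&+g^{-2}\left(\tfrac12d^ad^a-\tfrac14F^a_{\mu\nu}F^{a\mu\nu}\right)+y^{-2}|F^i|^2 .
\end{split}
\end{equation}
Here $D_\mu=\partial_\mu-iA^a_\mu T_a$, and ratios of couplings are absorbed in $T_a$ and $W$. As in the papers above, the masses induced by the VEV are taken to be much larger than $m$ and the momentum $k$. At leading order this removes the second line of (\ref{L}).\footnote{The gauge fields of unbroken generators stay massless, and decouple at quadratic order.} We also neglect the expansion of the universe. All our theorems concern this limit.

We first specify which fields have VEVs. For a complex subspace $S$ of field space, let $\fn$ be the real span of the generators $\sum_a(x^\dagger T_ax)T_a$ with $x\in S$. We call $S$ a \emph{sector} if
\begin{equation}
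\partial W=0\text{ on }S,\qquad \nabla V(S)\subset S,\qquad \fn S\subset S,
\end{equation}
where $\nabla V=\partial V/\partial\Phi^\dagger$. A point $\phi\in S$ is \emph{regular} if it is D-flat, if every generator that annihilates $\phi$ annihilates $S$, and if the matrix $W''(\phi)$ has the largest rank it attains on $S$.

At a regular point the gradients $X\phi$ of the constraints $\phi^\dagger X\phi=0$, $X\in\fn$, are independent. Indeed, if $X\phi=0$ then $XS=0$, so $X$ is orthogonal to $\fn$ and vanishes. The regular points therefore form a real analytic manifold. It is a cone, since it is invariant under rescaling of $\phi$.

In the gauge $A_0=0$, D-flatness and Gauss' law restrict the velocity $v=\dot\phi$ to
\begin{equation}
C_\phi=\{v\in S:\ \phi^\dagger T_av=0\text{ for all }a\}.
\end{equation}
The number of moduli is $p=\dim_{\mathbb C}C_\phi$. The phase space $\Gamma$ consists of the pairs $(\phi,v)$ with $\phi$ regular and $v\in C_\phi$.

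The gauge boson mass matrix $G_{ab}=\phi^\dagger T_aT_b\phi$ is real by D-flatness. We write $G^{ab}$ for its inverse on the complement of its kernel. The equation of motion is
\begin{equation}\label{bg}
\ddot\phi=-\nabla V-d^aT_a\phi,\qquad d^a=G^{ab}\left(v^\dagger T_bv-\phi^\dagger T_b\nabla V\right),
\end{equation}
where $d$ is found by differentiating $\phi^\dagger T_av=0$. Since $G$ preserves $\fn$, we have $d\in\fn$, and the motion stays in $S$.

Equation (\ref{bg}) describes a particle on the cone of regular points, with the independent conserved charges $\im\phi^\dagger Xv$, $X\in\fn$, set to zero. By Liouville's theorem it preserves a smooth positive measure on $\Gamma$, and ``almost every'' refers to this measure. We call a motion \emph{confined} if it stays in a compact subset of $\Gamma$ for all time.

\subsection{Framework for the light fluctuations}

Put $\Phi=\phi+\xi$. The unitary gauge sets $\im\phi^\dagger T_a\xi=0$. The fluctuations of $d$ and $F$ impose $\re\phi^\dagger T_a\xi=0$ and $W''(\phi)\xi=0$. So $\xi$ lies in the light space
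\begin{equation}
\cH_\phi=\{\xi:\ \phi^\dagger T_a\xi=0,\ W''(\phi)\xi=0\}\supset C_\phi .
\end{equation}
Let $\Pi$ be the orthogonal projector on $\cH_\phi$. Define
\begin{equation}
b_a(\xi)=v^\dagger T_a\xi,\qquad \|b\|^2=\bar b_aG^{ab}b_b,\qquad f(\xi)=W''(\phi)^{+}W''(v)\xi ,
\end{equation}
where $+$ denotes the pseudo-inverse. Differentiating the constraints gives $\phi^\dagger T_a\dot\xi=-b_a$ and $W''(\phi)\dot\xi=-W''(v)\xi$. In particular $f(\xi)=0$ only if $W''(v)\xi=0$. The two kinds of heavy direction are orthogonal, because $W''(\phi)T_a\phi=0$ by gauge invariance. Hence
\begin{equation}
|\dot\xi|^2=|\Pi\dot\xi|^2+|\dot\Pi\xi|^2,\qquad |\dot\Pi\xi|^2=\|b\|^2+|f|^2 .
\end{equation}

The gauge fields enter the quadratic Lagrangian as $4A_0^a\im b_a+G_{ab}A^a_\mu A^{b\mu}$. Eliminating them leaves $-4\|\im b\|^2$. Adding the term $-d^a\xi^\dagger T_a\xi$ and the potential, we get
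\begin{align}
\mathcal L_2&=|\Pi\dot\xi|^2-|\partial_i\xi|^2-R_{\phi,v}(\xi)-\cU_\phi(\xi),\\
R_{\phi,v}(\xi)&=3\|\im b\|^2-\|\re b\|^2-|f|^2+(v^\dagger T_av)G^{ab}(\xi^\dagger T_b\xi),\label{R}\\
\cU_\phi(\xi)&=V_2(\xi)-(\phi^\dagger T_a\nabla V)G^{ab}(\xi^\dagger T_b\xi),
\end{align}
where $V_2$ is the quadratic term of $V(\phi+\xi)$. The form $R$ plays the role of the curvature term in multifield perturbation theory \cite{SS}. For $W=0$ and a smooth moduli space, (\ref{R}) is what the formulae of Gauss and O'Neill \cite{ON} give.

We identify real quadratic forms with symmetric operators. Expand $\xi$ in a real orthonormal frame of $\cH_\phi$ that is transported by $\dot e=\dot\Pi e$. The components of a Fourier mode then obey
\begin{equation}\label{mode}
\ddot\chi+\left(k^2+\Omega(t)\right)\chi=0,
\end{equation}
where the real symmetric matrix $\Omega$ represents $R+\cU$.

Let $\gamma(k)=\limsup_{t\to\infty}t^{-1}\log\|Y_k(t)\|$, where $Y_k$ is the evolution matrix of $(\chi,\dot\chi)$. The Bogolyubov coefficients are the entries of $Y_k$ in a complex basis, so if $\gamma(k)>0$ the occupation number grows with exponent $2\gamma(k)$. We call a motion \emph{resonant} if, for every $K$, we have $\gamma(k)>0$ on a set of $k>K$ of positive measure. A constant $\Omega$ is never resonant, even if it has a tachyonic eigenvalue.

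We need three properties of $R$. First, it is quadratic in $v$, and for real $\sigma\neq0$
\begin{equation}\label{cone}
R_{\phi,v+\sigma\phi}=R_{\phi,v},\qquad \cH_{\sigma\phi}=\cH_\phi,\qquad R_{\sigma\phi,v}=\sigma^{-2}R_{\phi,v}.
\end{equation}
Second, take $\xi=iv$. Then $b_a=iv^\dagger T_av$, and $f=0$ since $W''(v)v=2\partial W(v)=0$. So
\begin{equation}\label{iv}
R_{\phi,v}(iv)=4\|v^\dagger Tv\|^2 .
\end{equation}
Third, if $W=0$ and $v^\dagger T_av=0$, then $R(\xi)+R(i\xi)=2\|b\|^2$. Together with (\ref{iv}), this shows that for $W=0$
\begin{equation}\label{rank}
R_{\phi,v}=0\iff\dot\Pi=0\iff T_av\in\operatorname{span}_{\mathbb C}\{T_b\phi\}\text{ for all }a.
\end{equation}
The middle condition says that the light--heavy entries of $J$ vanish. The last one is familiar from polar representations \cite{DK}.

\subsection{When particles are produced}

\begin{theorem}
In any sector the following hold.

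(a) For any smooth $V$, almost every confined initial condition with $R_{\phi,v}\ne0$ is resonant.

(b) Suppose that $R$ vanishes on a connected component of $\Gamma$. Suppose also that $V=m^2|\Phi|^2$, or that $W=0$ and $V=\Phi^\dagger\mathsf m^2\Phi$ for some Hermitian matrix $\mathsf m^2$. Then $\Omega$ is constant along every motion in that component, so none is resonant.
\end{theorem}

As $R$ is real analytic, on each component it vanishes either everywhere or only on a null set. For the potentials in (b), the condition $R\not\equiv0$ is thus necessary and sufficient.

The idea for (a) is that absence of growth forces the WKB series of (\ref{mode}) to converge, while the scaling (\ref{cone}) forces it to diverge. The first step is known for scalar reflectionless potentials \cite{Mar}. The passage from one divergent coefficient to divergence almost everywhere follows an idea used for normal forms in \cite{PM}.

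The WKB series is the formal solution $M=ik+\sum_{j\ge1}M_j(2ik)^{-j}$ of the Riccati equation $\dot M+M^2+k^2+\Omega=0$. Its coefficients are
\begin{equation}\label{rec}
M_1=-\Omega,\qquad M_{j+1}=-\dot M_j-\sum_{l=1}^{j-1}M_lM_{j-l}.
\end{equation}
Suppose $\|\Omega(t)\|\le K^2$ for all $t$. For $\zeta=k^2\notin[-K^2,\infty)$, let $\Psi_\pm$ be the matrix solutions of (\ref{mode}) that are square integrable at $\pm\infty$. The Weyl matrices $M_\pm(\zeta)=\dot\Psi_\pm(0)\Psi_\pm(0)^{-1}$ are holomorphic and symmetric, and $M_\pm(\bar\zeta)=M_\pm(\zeta)^\dagger$. Both $M_+$ and $-M_-$ are Herglotz functions: their imaginary parts are positive for $\im\zeta>0$.

We use three published results.

\begin{itemize}
\item \emph{Kotani and Simon} \cite{KS}. Let $\Omega(t)$ be a bounded, real symmetric, stationary ergodic process. For each real $\zeta$ the largest Lyapunov exponent is almost surely constant. For almost every $\zeta$ at which it vanishes, almost surely
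\begin{equation}\label{refl}
M_+(\zeta+i0)=M_-(\zeta+i0)^\dagger .
\end{equation}
\item \emph{Clark and Gesztesy} \cite{CG}. For smooth $\Omega$, the WKB series at $t=0$ is the asymptotic expansion of $M_+(k^2)$ as $k\to\infty$ along $\arg k=\pi/4$.
\item \emph{Brudnyi and Ganzburg} \cite{BG}. If $A$ is a subset of positive measure of a ball $B\subset\mathbb R^N$, every real polynomial $P$ of degree at most $n$ satisfies $\sup_B|P|\le(4N|B|/|A|)^n\sup_A|P|$.
\end{itemize}

\begin{lemma}
Let $\Omega$ be smooth with $\|\Omega\|\le K^2$, and let (\ref{refl}) hold for almost every $\zeta>K^2$. Then $\|M_j(0)\|\le c^j$ for some $c$ and all $j$.
\end{lemma}

\begin{proof}
For a real vector $u\ne0$ put $h_\pm=\pm u^TM_\pm u$. By (\ref{refl}), the boundary values of these Herglotz functions have opposite real parts and equal imaginary parts almost everywhere on $I=(K^2,\infty)$. The bounded harmonic function $\arg(h_++h_-)$ therefore has boundary value $\pi/2$ on $I$, and $h_++h_-$ continues analytically across $I$.

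The Herglotz measure of $h_++h_-$ thus has an analytic density on $I$. It dominates the measures of $h_\pm$, so these are absolutely continuous on $I$, each with half of that density. Hence $h_\pm$ continue analytically across $I$. By polarisation so do $M_\pm$.

Set $\mathcal M(k)=M_+(k^2)$ for $\im k>0$ and $\mathcal M(k)=M_-(k^2)$ for $\im k<0$. By (\ref{refl}) the two halves agree for real $|k|>K$. So $\mathcal M$ is holomorphic on all of $|k|>K$.

The Herglotz representation gives $\|M_\pm(\zeta)\|\le c_0(1+|\zeta|^2)/|\im\zeta|$. On a large circle $|k|=\rho$ we have $|k^4-\rho^4|=2\rho^2|\im k^2|$. Thus $(k^4-\rho^4)\mathcal M(k)=O(\rho^6)$ there, and the same bound holds on $|k|=2K$. The maximum principle gives $\mathcal M=O(\rho^2)$ on $|k|=\rho/2$.

So $\mathcal M$ has at most a pole at infinity. Its Laurent series converges, and by \cite{CG} it is the WKB series.
\end{proof}

Now regard $M_j(0)$ as an operator $M_j(\phi,v)$ on $\cH_\phi$ that depends on the initial condition.

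\begin{lemma}
For fixed $\phi$, $M_j(\phi,v)$ is a polynomial of degree at most $j+1$ in the real coordinates of $v\in C_\phi$. For $w\in C_\phi$, the coefficient of $\sigma^{j+1}\eta^2$ in $M_j(\phi,\sigma(\phi+\eta w))$ is
\begin{equation}\label{fact}
-\frac{(j+2)!}{6}\,R_{\phi,w}.
\end{equation}
\end{lemma}

\begin{proof}
In the transported frame, the time derivative of an operator $A(\phi,v)=\Pi A\Pi$ is $\Pi\dot A\Pi$, with $\dot A$ computed from (\ref{bg}). The part of this derivative that survives at $V=0$ raises the degree in $v$ by one. The rest lowers it by one. Since $R$ has degree 2 and $\cU$ has degree 0, induction in (\ref{rec}) gives the bound on the degree. It also shows that the part of degree $j+1$ is the coefficient $M_j^0$ of the theory with $V=0$.

So put $V=0$ and start with velocity $\phi+\eta w$. For $\eta=0$ the motion is $(1+t)\phi$, and the frame is constant. For small $\eta$ let
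\[
u(t)=\dot\phi(t)-\frac{\phi(t)}{1+t}.
\]
This vector lies in $C_{\phi(t)}$ and is $O(\eta)$. Then $\dot\phi^\dagger T_a\dot\phi=u^\dagger T_au$, so the acceleration is $O(\eta^2)$. Therefore
\[
\phi(t)=(1+t)\phi+\eta tw+O(\eta^2),\qquad u(t)=\frac{\eta w}{1+t}+O(\eta^2).
\]
By (\ref{cone}),
\[
\Omega(t)=R_{\phi(t),u(t)}=\eta^2(1+t)^{-4}R_{\phi,w}+O(\eta^3),
\]
and this holds with all time derivatives near $t=0$. Terms of (\ref{rec}) that are nonlinear in $\Omega$ are $O(\eta^4)$. The linear term of $M^0_j$ is $(-1)^j\partial_t^{j-1}\Omega$, which at $t=0$ gives (\ref{fact}).
\end{proof}

\begin{proof}[Proof of Theorem 1]
(a) Suppose not. By countable additivity there are a compact set $\Gamma_0\subset\Gamma$ and a number $K$, with $\|\Omega\|\le K^2$ on $\Gamma_0$, for which the following set meets $\{R\ne0\}$ in positive measure:
\[
Z=\{\text{initial conditions that stay in }\Gamma_0\text{ and have }\gamma(k)=0\text{ for a.e.\ }k>K\}.
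\]
The set $Z$ is measurable and invariant, and has finite measure.

Attach to each point of $Z$ all orthonormal frames of $\cH_\phi$. Transport commutes with constant rotations of the frame, so the extended flow preserves the Liouville measure times the Haar measure. On this space $\Omega(t)$ is a bounded stationary process. Decompose the measure into ergodic components. By Fubini's theorem, the exponent of almost every component vanishes for almost every $k>K$. By \cite{KS} and Lemma 1, almost every point of $Z$ then has $\|M_j\|\le c^j$ for some integer $c$ and all $j$.

One value of $c$ works on a subset of $Z\cap\{R\ne0\}$ of positive measure. By Fubini's theorem again, there are a point $\phi$ and a bounded set $A\subset C_\phi$ of positive measure such that $\|M_j(\phi,v)\|\le c^j$ and $R_{\phi,v}\neq0$ for all $v\in A$.

Fix $w\in A$. Take a ball in $C_\phi$ that contains $A$ and all $\sigma(\phi+\eta w)$ with $|\sigma|,|\eta|\le1$. By Lemma 2 and \cite{BG}, the matrix elements of $M_j$ are at most $c_1^j$ on this ball. A polynomial of degree $n$ that is bounded by 1 on $[-1,1]$ has coefficients at most exponential in $n$, as its Chebyshev expansion shows. Applying this in $\sigma$ and then in $\eta$ bounds (\ref{fact}) by $c_2^j$. This is false for large $j$, since $R_{\phi,w}\ne0$.

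(b) If $V=m^2|\Phi|^2$, then $\cU=m^2$ and so $\Omega=m^2$.

If $W=0$, then (\ref{rank}) shows that $\cH$ and $C=S\cap\cH$ are constant along the motion, and that $T_aC\subset\cH^\perp$. In particular every $x\in C$ is D-flat. The $x\in C$ for which the $T_ax$ span $\cH^\perp$ form a connected open subset of $C$ that contains the motion. On it the equation
\[
d^aT_ax=-(1-\Pi)\mathsf m^2x
\]
has a unique complex solution $d$ orthogonal to the unbroken generators, and this solution is holomorphic in $x$. It equals the real vector $-G^{ab}x^\dagger T_b\mathsf m^2x$, so it is constant. Hence $\cU$ and $\Omega$ are constant.
\end{proof}

There is also a simple upper bound. Differentiating $|\dot\chi|^2+k^2|\chi|^2$ gives $\gamma(k)\le\sup\|\Omega\|/2k$. The matrix $\Omega$ contains neither $g$ nor $y$. For quadratic $V$ it is also unchanged when $\phi$ and $v$ are rescaled together. So the large factor $\sqrt{g|\phi|/k}$ found in $J$ in \cite{B09} does not enter the growth rate.

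\subsection{A single FD}

We turn to the MSSM, with $V=\sum_im_i^2|\Phi_i|^2$ and arbitrary $m_i^2>0$. Choose at most one component in each of the 17 multiplets, with definite colour and weak index. Call the chosen components $z_1,\dots,z_n$, and let $q_j\in\mathbb R^4$ be their charges under the diagonal generators. We say that their span $S$ is a \emph{component sector} if $\partial W=0$ on $S$ and $S$ contains a D-flat point with every $z_j\ne0$. We only consider initial VEVs with every $z_j\ne0$.

Off-diagonal generators have no matrix elements within $S$, so $S$ is indeed a sector. Writing $v_j=\nu_jz_j$,
\begin{equation}\label{nu}
C_\phi\cong\Big\{\nu\in\mathbb C^n:\ \sum_j\nu_j|z_j|^2q_j=0\Big\},\qquad v^\dagger Tv=\sum_j|\nu_j|^2|z_j|^2q_j ,
\end{equation}
and $p=n-\operatorname{rank}(q_1,\dots,q_n)$.

If $p=1$, as for $LLE$ or $UDD$, then $C_\phi=\mathbb C\phi$. The VEV is a time dependent multiple of a fixed vector. So $\Pi$ and $\cU$ are constant, $R=0$, and there is no resonance for any masses. This agrees with \cite{OP,B08,G09}.

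\subsection{Several FDs}

\begin{theorem}
In a component sector of the MSSM with invertible Yukawa matrices and any positive soft masses, no motion is resonant if $p=1$, and almost every motion is resonant if $p\ge2$.
\end{theorem}

\begin{proof}
It remains to treat $p\geq2$. Equation (\ref{bg}) reads $\ddot z_j=-(m_j^2+d\cdot q_j)z_j$. It conserves the energy $\mathcal E=|v|^2+V$ and each $\ell_j=\im\bar z_j\dot z_j$. Each $\ell_j$ is a nonzero linear function on $C_\phi$, as $v=i\phi$ shows. Since $|z_j|\ge|\ell_j|/\sqrt{\mathcal E}$, almost every motion keeps all $|z_j|$ between positive constants.

\emph{Case 1: at every $\phi$ there is a $v\in C_\phi$ with $v^\dagger Tv\ne0$.} On $S$ the F-terms vanish, as do the off-diagonal currents and D-terms. So the $z_j$ and the four diagonal gauge fields form a consistent truncation of the field equations. In this abelian theory $W=0$, and every D-flat point with all $z_j\ne0$ is regular. Almost every motion is therefore confined, and has $R\ne0$ by (\ref{iv}). Theorem 1 gives growing fluctuations, and these also solve the equations of the full theory.

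\emph{Case 2: at some $\phi$, $v^\dagger Tv=0$ for all $v\in C_\phi$.} By polarisation, the space in (\ref{nu}) contains the componentwise product $\bar\nu\nu'$ of any two of its elements. It also contains $(1,\dots,1)$. It therefore consists of the vectors that are constant on the blocks of a partition of $\{1,\dots,n\}$ into $p$ blocks.

Thus each block has exactly one linear relation among its charges, with positive coefficients, and these generate all the relations. This statement does not depend on $\phi$. It implies that each block is D-flat by itself, and that no charge vector occurs in two blocks. If the blocks have sizes $n_B$, then $n_B\ge2$ and $\sum_B(n_B-1)\le4$.

We now list the possibilities. The $z_j$ are independent coordinates, so each monomial of $\partial W$ must vanish on $S$ separately.

A block of size two consists of $H_u$ and an $L$ or $H_d$ of opposite charge. F-flatness then excludes every $U$, and every $Q$ with weak isospin opposite to that of $H_u$. In another block, an $L$ or $H_d$ with that opposite isospin would repeat a charge vector. So another block could not balance isospin unless it had no doublets at all. This leaves only $D$ and $E$, which cannot balance hypercharge. Hence there is no block of size two, and there are exactly two blocks of size three.

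Balancing colour, isospin and hypercharge shows that a block of size three is $LLE$, $UDD$, $QLD$, $QUH_u$, $QDH_d$ or $LH_dE$. The last three are not F-flat. The block $LLE$ uses both lepton doublet charges, so its partner must be $UDD$. Two $UDD$ blocks would need four $D$ multiplets. We are left with
\begin{equation}\label{pairs}
LLE+UDD,\qquad QLD+UDD,\qquad QLD+QLD .
\end{equation}
In the second pair the $QLD$ has the colour of the $U$. In the third the two colours differ, and the two $L$s have opposite weak indices.

Write $\phi=x_1e_1+x_2e_2$, where $e_1,e_2$ are fixed D-flat vectors of the two blocks in the order shown, and $x_1x_2\neq0$. No Higgs field has a VEV, so $W''(\phi)$ only pairs the four Higgs components with matter fields. Both weak indices occur among the $Q$ and $L$ VEVs, so $W''(\phi)\xi=0$ forces $\delta H_d=0$. It then forces $\delta H_u=0$, through the $U$ VEV or through the two $Q$ VEVs. Thus $W''(\phi)$ has the maximal rank 8, and $\phi$ is regular. Almost every motion is again confined.

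It remains to show that $R\ne0$. The first block contains an $L$, with weak index $\alpha$ say. The second contains a $D$ whose colour $c$ is carried by no $U$ and by no squark of the first block. Consider the F-term
\[
F^\alpha=Q^\alpha y_dD+L^\alpha y_eE
\]
of $H_d$. We construct two fluctuations that change it.

Let $\xi_1=\delta E$ satisfy $L^\alpha y_e\delta E=1$ for this $L$ in $e_1$, and $Ly_e\delta E=0$ for the other $L$ VEV if there is one. This is possible because $y_e$ is invertible and the two $L$s belong to different generations. If $E$ has a VEV, then $Ly_eE=0$, so we may take $\delta E$ orthogonal to it. Then $\xi_1$ is orthogonal to all $T_ae_1$ and $T_ae_2$.

Let $\xi_2=\delta Q$ have weak index $\alpha$, colour $c$ and generation vector proportional to $\overline{y_dD}$, with $\delta Q\,y_dD=1$ for this $D$ in $e_2$. A $Q$ in $e_1$ differs from $\xi_2$ in both colour and weak index. A $Q$ in $e_2$ has $Qy_dD=0$, so its generation vector is orthogonal to that of $\xi_2$. Hence $\xi_2$ is also orthogonal to all $T_ae_1$ and $T_ae_2$.

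To first order, $\xi_1$ changes $F^\alpha$ by $x_1$, $\xi_2$ changes it by $x_2$, and neither changes any other F-term. So $\xi=x_2\xi_1-x_1\xi_2$ is light. It has $b(\xi)=0$ and
\[
|W''(v)\xi|=|\dot x_1x_2-\dot x_2x_1|.
\]
By (\ref{R}), $R(\xi)=-|f(\xi)|^2<0$ for almost every $v$, and Theorem 1 applies.
\end{proof}

Case 1 does not use the Yukawa couplings, so it also holds when they are neglected, as in \cite{B08,B09}. It covers both examples for which $J\ne0$ was found there, since in neither do the relations split into blocks. These are $QQQLLLE$, with $p=3$, and the overlapping $LLE+QLD$, with $p=2$. For almost all initial data, the true motion of their amplitudes and phases gives exponential growth.

\subsection{$LLE$ and $UDD$ together}

This pair can be worked out explicitly. Take diagonal $y_d$ and $y_e$, a common soft mass $m$, and
\begin{equation}
\langle\nu_e\rangle=\langle\mu\rangle=\langle\tau^c\rangle=x_1,\qquad
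\langle u^c_1\rangle=\langle s^c_2\rangle=\langle b^c_3\rangle=x_2,
\end{equation}
where subscripts on squarks are colours. Then $\ddot x_i=-m^2x_i$.

Separately the two FDs break 4 and 8 generators, and together they break all 12. So the span of the $T_a\phi$ does not depend on $x_1$ or $x_2$. With $W=0$, (\ref{rank}) reproduces the known result $J=0$. But one F-term of $H_d$ imposes
\begin{equation}\label{FH}
x_1(y_\mu\delta\mu^c+y_\tau\delta\tau)+x_2(y_s\delta s_2+y_b\delta b_3)=0 .
\end{equation}
These four fields belong to multiplets without a VEV, which the counts of light states in \cite{AM,G09} leave out. They appear in no other constraint.

Put $a_1^2=y_\mu^2+y_\tau^2$ and $a_2^2=y_s^2+y_b^2$. In the plane of the two normalised combinations in (\ref{FH}), the light direction is $(a_2x_2,-a_1x_1)$. For this mode (\ref{mode}) becomes
\begin{equation}\label{hill}
\ddot\chi+(k^2+m^2-\lambda^2)\chi=0,\qquad
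\lambda=\frac{a_1a_2|x_1\dot x_2-x_2\dot x_1|}{a_1^2|x_1|^2+a_2^2|x_2|^2}=\frac{\lambda_0}{1+\epsilon\cos2mt}.
\end{equation}
The last form follows after a shift of $t$, since the Wronskian is constant. Here $0\le\epsilon<1$. The other F-term of $H_d$ gives the same equation with the electron Yukawa coupling in place of $y_\mu$. All remaining light modes are free, with mass $m$.

\emph{Every orbit with $\lambda_0\epsilon\ne0$ is unstable.} By Borg's theorem \cite{Borg}, a nonconstant real periodic potential has an open spectral gap. By the min--max principle, the edges of the $n$th gap of (\ref{hill}) satisfy $k^2\ge(n^2-1)m^2+\min\lambda^2>0$. So the gap lies at real momenta.

For small $\lambda_0/m$ we can give the rates. Put $s=\sqrt{1-\epsilon^2}$ and $r=(1-s)/\epsilon$. Squaring the Fourier series of $(1+\epsilon\cos2mt)^{-1}$ gives
\begin{equation}
\lambda^2=\frac{\lambda_0^2}{s^3}\sum_{n\in\mathbb Z}(-r)^{|n|}(1+|n|s)\,e^{2inmt}.
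\end{equation}
To first order, a term $2h\cos2nmt$ in the squared frequency gives a band at frequency $nm$, with peak rate $|h|/2nm$. At fixed $n\ge1$ and $\epsilon$, the $n$th band therefore lies at $k^2=(n^2-1)m^2+O(\lambda_0^2)$ and has peak rate
\begin{equation}
\gamma_n=\frac{\lambda_0^2\,r^n(1+ns)}{2nm\,s^3}+O(\lambda_0^4/m^3).
\end{equation}

Only the ratio $a_2/a_1$ enters (\ref{hill}), so the smallness of the Yukawa couplings does not suppress the effect. If $x_2$ is scaled down, $\lambda_0$ falls linearly. For a noncircular $x_1$ the rate then falls as the square of the ratio of the VEVs, but the bands stay open. The threshold that \cite{AM} estimated for circular orbits is absent.

Finally, take counter-rotating circles, $x_1\propto e^{imt}$ and $x_2\propto e^{-imt}$. Then $\lambda$ is constant with $0<\lambda\le m$, and no mode grows exponentially although $R\ne0$ and $J\ne0$. So ``almost every'' cannot be replaced by ``every'' in either theorem.

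\subsection{Limits of this picture}

The theorems give no lower bound on the rate, and it can be small. In an expanding universe, modes drift through the bands, so the rate must be compared with the Hubble parameter before a decay time can be quoted. We have not treated backreaction, or the constraints that conserved charges put on the final state \cite{AM2}.

The large VEV limit must hold for every coupling kept in $W$. Theorem 2 includes only diagonal mass terms in $V$, and only sectors with at most one VEV per multiplet. Other sectors, A-terms and running masses are covered by Theorem 1(a), provided the sector conditions, confinement and $R\ne0$ are checked. We have not addressed which VEVs inflation selects.

\subsection{Conclusion}

A nonzero form (\ref{R}) at a single instant implies exponential particle production for almost every confined motion, whether it is periodic or chaotic. For MSSM FDs with at most one VEV per multiplet, the question of resonance reduces to counting moduli. Only a single FD is protected, and the one accepted stable pair, $LLE+UDD$, is destabilised by its F-terms.

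\end{document}
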